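\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\norm}{N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{On the Fermat equation over totally real fields and a norm modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dieulefait and Golfieri Madriaga: if a totally real field $K$ has a prime of norm $3$ with odd ramification index, and $K(\sqrt{-3})$ has odd class number, then $x^p+y^p+z^p=0$ has no non-trivial primitive solution in $\OO_K$ for large primes $p\equiv 2\pmod 3$. Their class field theoretic argument is replaced by the computation of one absolute norm modulo $3$ in two ways. The same computation excludes all non-trivial solutions over any totally real field of odd degree, for a set of prime exponents of positive density.
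\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a totally real number field of degree $n$, with ring of integers $\OO_K$, and $\norm$ denotes the absolute norm of an element or an ideal. For a prime $p\geq 5$ we study the equation
\begin{equation}\label{fermat}
x^p+y^p+z^p=0,\qquad x,y,z\in\OO_K.
\end{equation}
A solution is \emph{non-trivial} when $xyz\neq0$, and \emph{primitive} when $x,y,z$ generate the unit ideal, in which case they are pairwise coprime.

Freitas and Siksek \cite{FS} gave a criterion, in terms of an $S$-unit equation, for \eqref{fermat} to have only trivial solutions for all large $p$. Purely local criteria were deduced from it in \cite{FKS}, and Freitas and Kraus \cite{FK} have recently treated almost all real quadratic fields. The criterion fails over the fields $\QQ(\zeta_{3^r})^+$ with $r\geq2$. To reach these fields, Dieulefait and Golfieri Madriaga \cite{DG} returned to a theorem of Massouti\'e \cite{Mas} and Pomey \cite{Pom}: when $K=\QQ$ and $p\equiv2\pmod 3$, every solution has $3\mid xyz$. They work under the following hypothesis.

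\begin{ass}\label{assumption}
The field $K$ has a prime $\pp_3$ with residue field $\FF_3$ and odd ramification index $e(\pp_3|3)$, and the class number of $K(\sqrt{-3})$ is odd.
\end{ass}

Our purpose is to give a simpler proof of their main theorem. As in \cite{DG}, it is the combination of an arithmetic statement and a modular one. The first involves the condition
\begin{equation}\label{large}
p\nmid \norm(\qq)-1\quad\text{for every prime }\qq\mid 3\text{ of }K,
\end{equation}
which holds as soon as $p>3^n$.

\begin{thm}\label{pomey}
Suppose that Assumption~\ref{assumption} holds, and that $p\equiv2\pmod3$ satisfies \eqref{large}. Then $\pp_3\mid xyz$ for every non-trivial primitive solution of \eqref{fermat}.
\end{thm}

\begin{thm}\label{modular}
If $p$ is large enough in terms of $K$, then $xyz$ is coprime to $3$ for every non-trivial primitive solution of \eqref{fermat}.
\end{thm}

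The two conclusions are incompatible, and the main theorem \cite[Theorem 1.4]{DG} follows.

\begin{thm}[Dieulefait--Golfieri Madriaga]\label{main}
Under Assumption~\ref{assumption} there is a constant $C_K$ such that \eqref{fermat} has no non-trivial primitive solution for any prime $p>C_K$ with $p\equiv2\pmod3$.
\end{thm}

The simplification is in Theorem~\ref{pomey}. Like Pomey and \cite{DG}, we use the quotient
\[
P=\frac{x^{2p}-y^pz^p}{x^2-yz}.
\]
The proof in \cite{DG}, the only earlier one we know of, shows that an odd power of $P$ is a norm from $K(\sqrt{-3})$. It excludes the primes above $2$ and $3$ from $P$, splits the other primes, and obtains a norm up to a unit. It then removes the unit by means of the narrow Hilbert class field and Dirichlet's unit theorem, and controls denominators at $\pp_3$ (see \cite[Theorem 1.1 and Lemmas 3.2--3.6]{DG}).

We take instead the norm of $P$ down to $\QQ$. The prime factorization of $P$ gives $\norm(P)\equiv1\pmod3$, while its residues above $3$ give $\norm(P)\equiv-1\pmod 3$ unless $\pp_3\mid xyz$. There is no norm equation to solve and no unit to remove, the primes above $2$ need no separate treatment, and no class field theory is used. The class number serves only to determine the parity of the ramification indices above $3$, and Kronecker's theorem on roots of unity is enough for that.

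Comparing two evaluations of an absolute norm is a familiar device, applied to $S$-unit equations in \cite{FKS}. Here it is an elementary substitute for the product formula for the Hilbert symbol $(P,-3)$. In this respect it is related to the reciprocity constraints that \cite{CES} uses over $\QQ(\sqrt5)$ and $\QQ(\sqrt{17})$.

\begin{remark}
Our proof of Theorem~\ref{modular} is the standard level lowering argument, as in \cite[Section 2]{DG}, with two small economies. Modularity of the Frey curve is read off from one valuation of its $j$-invariant, and the Ramanujan bound is replaced by a weaker local estimate. We still quote the general theorems on modularity, irreducibility and level lowering. Input of this depth is to be expected, since for $K=\QQ$ Theorem~\ref{main} is Fermat's Last Theorem for all large $p\equiv2\pmod3$.
\end{remark}

The new argument also gives a stronger statement, which we have not found in the literature. Let $M_K$ be the least common multiple of $3$ and the integers $\norm(\qq)-1$, where $\qq$ runs over the primes above $3$ with $e(\qq|3)$ odd.

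\begin{thm}\label{odd}
Let $K$ be any totally real field of odd degree. For all sufficiently large primes $p\equiv-1\pmod{M_K}$, equation \eqref{fermat} has no non-trivial solution, primitive or not.
\end{thm}

Section~\ref{sec:div} contains the proof of Theorem~\ref{modular}, and Section~\ref{sec:ndiv} those of Theorems~\ref{pomey} and~\ref{main}. Section~\ref{sec:ex}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{odd} and applies it to cubic and cyclotomic fields. No result of \cite{DG} is used.

\section{The case $3\mid xyz$}\label{sec:div}

The Frey curve of a non-trivial primitive solution of \eqref{fermat} is
\[
E:\ Y^2=X(X-x^p)(X+y^p),\qquad \Delta=16(xyz)^{2p},\qquad c_4=16(x^{2p}-y^pz^p).
\]
An odd prime dividing $\Delta$ divides exactly one of $x,y,z$, so it does not divide $c_4$. Hence at every odd prime the model is minimal and semistable, and the valuation of $\Delta$ is a multiple of $p$. At a prime $\qq\mid2$ the conductor exponent is at most $2+6v_\qq(2)\leq 8v_\qq(2)$, by \cite[Theorem IV.10.4]{Sil}.

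We recall the general results to be applied to $E$. Newforms are cuspidal Hilbert newforms over $K$ of parallel weight $2$.

\subsection{Modularity and irreducibility}

\begin{thm}[{\cite[Theorem 5]{FLS}}]\label{thm:mod}
The $j$-invariants of the non-modular elliptic curves over $K$ form a finite set.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{FSirr}}]\label{thm:irr}
For $p$ large enough in terms of $K$, the representation $\bar\rho_{A,p}$ on the $p$-torsion is irreducible for every elliptic curve $A/K$ that is semistable at all primes above $p$.
\end{thm}

The reference assumes $K/\QQ$ Galois. The general case follows by base change to the Galois closure, which is totally real.

\subsection{Level lowering}

For an elliptic curve $A/K$, let $\Delta_\qq$ be its minimal discriminant at $\qq$. Let $\mathfrak N_p$ be its conductor divided by all the primes $\qq$ of multiplicative reduction with $p\mid v_\qq(\Delta_\qq)$.

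\begin{thm}[{\cite[Theorem 7]{FS}}]\label{thm:low}
Let $p>2n+1$. Suppose that $A$ is modular, that $\bar\rho_{A,p}$ is irreducible, and that at each $\qq\mid p$ the curve $A$ is semistable with $p\mid v_\qq(\Delta_\qq)$. Then $\bar\rho_{A,p}\sim\bar\rho_{\ff,\varpi}$ for a newform $\ff$ of level $\mathfrak N_p$ and a prime $\varpi\mid p$ of its coefficient field.
\end{thm}

The inequality $p>2n+1$ implies the conditions on $p$ in the reference, namely $p\geq5$, $e(\qq|p)<p-1$ and $\QQ(\zeta_p)^+\not\subseteq K$.

Finally, if $\qq$ does not divide the level of a newform $\ff$, then
\begin{equation}\label{bound}
|a_\qq(\ff)|<\norm(\qq)+1.
\end{equation}
Indeed, the roots $\alpha,\beta$ of the Hecke polynomial satisfy $\alpha+\beta=a_\qq(\ff)$ and $|\alpha\beta|=\norm(\qq)$, and the local bound for unitary generic representations \cite[Corollary 2.5]{JS} says that $|\alpha|,|\beta|<\norm(\qq)$.

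\begin{proof}[Proof of Theorem~\ref{modular}]
Suppose that a prime $\qq\mid3$ divides $xyz$. Then $E$ has multiplicative reduction at $\qq$ and $v_\qq(j(E))\leq-2p$. For large $p$ this puts $j(E)$ outside the finite set of Theorem~\ref{thm:mod}, so $E$ is modular. Theorems~\ref{thm:irr} and~\ref{thm:low} then give $\bar\rho_{E,p}\sim\bar\rho_{\ff,\varpi}$, where $\ff$ is one of the finitely many newforms of level dividing $2^8$. Comparing traces of Frobenius at $\qq$, by means of the Tate curve, we get
\[
a_\qq(\ff)\equiv\pm(\norm(\qq)+1)\pmod\varpi.
\]
So $p$ divides the norm of the algebraic integer $a_\qq(\ff)^2-(\norm(\qq)+1)^2$, which is non-zero by \eqref{bound}. As there are finitely many pairs $(\ff,\qq)$, this bounds $p$ in terms of $K$.
\end{proof}

\section{The case $3\nmid xyz$}\label{sec:ndiv}

\subsection{The norm of Pomey's quotient}

Write $\Phi(u,v)=\sum_{i=0}^{p-1}u^iv^{p-1-i}$. Given a non-trivial primitive solution of \eqref{fermat}, put $P=\Phi(x^2,yz)\in\OO_K$. Since $x^p=-y^p-z^p$, we have
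\begin{equation}\label{identity}
(x^2-yz)\,P=x^{2p}-y^pz^p=y^{2p}+y^pz^p+z^{2p}.
\end{equation}

\begin{lemma}\label{lem:norm}
If $p$ satisfies \eqref{large}, then $\norm(P)\equiv1\pmod3$.
\end{lemma}

\begin{proof}
As $p$ is odd, $\Phi(u,v)>0$ for all real $(u,v)\neq(0,0)$. So $P$ is totally positive and $\norm(P)=\prod_\qq\norm(\qq)^{v_\qq(P)}$. It is enough to show that $\norm(\qq)\equiv1\pmod3$ for each prime $\qq\mid P$.

By \eqref{identity}, if $\qq$ divided one of $y,z$ it would divide both. So it divides neither, and in $\FF_\qq=\OO_K/\qq$ the elements $s=x^2/(yz)$ and $t=(y/z)^p$ satisfy
\[
1+s+\dots+s^{p-1}=0,\qquad 1+t+t^2=0.
\]
If $\qq\mid3$, then $s\neq1$, so $s$ has order $p$ in $\FF_\qq^\times$, contrary to \eqref{large}. Hence $\qq\nmid3$. Then $t\neq1$, so $t$ has order $3$ and $3\mid\norm(\qq)-1$.
\end{proof}

\subsection{Pomey's theorem over $K$}

The next statement is known from genus theory. It is deduced from Chevalley's formula among the examples of \cite[Section 4]{DG}, but plays no part in the proof of the main theorem there. We prove it directly, by the classical argument with $\bar\alpha/\alpha$ in a CM field (compare \cite[Theorems 4.12 and 4.14]{Was}).

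\begin{lemma}\label{lem:parity}
Under Assumption~\ref{assumption}, $e(\qq|3)$ is even for every prime $\qq\mid3$ other than $\pp_3$.
\end{lemma}

\begin{proof}
Let $L=K(\sqrt{-3})$, a CM field, and let $h$ be its class number. Because $v_{\pp_3}(3)$ is odd, we have $\pp_3\OO_L=\mathfrak P^2$ and $\sqrt3\notin K$. The latter gives $\sqrt{-1}\notin L$.

Write $\mathfrak P^h=\alpha\OO_L$. Since $\bar{\mathfrak P}=\mathfrak P$, the quotient $\bar\alpha/\alpha$ is a unit. All its conjugates have absolute value $1$, so by Kronecker's theorem it is a root of unity. Its order is not divisible by $4$, so for some odd $m$ the element $\beta=\alpha^m$ satisfies $\bar\beta=\pm\beta$. Now $v_{\mathfrak P}(\beta)=hm$ is odd, so $\beta\notin K$, and therefore $\beta=c\sqrt{-3}$ with $c\in K$. Taking norms to $K$ gives $\pp_3^{hm}=3c^2\OO_K$. Thus $v_\qq(3)=-2v_\qq(c)$ for $\qq\neq\pp_3$.
\end{proof}

For $\gamma\in\OO_K$ we have the standard congruence
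\begin{equation}\label{local}
\norm(\gamma)\equiv\prod_{\qq\mid3}\norm_{\FF_\qq/\FF_3}(\gamma\bmod\qq)^{e(\qq|3)}\pmod3.
\end{equation}
Both sides are the determinant of multiplication by $\gamma$ on $\OO_K/3\OO_K$, since $\FF_\qq$ occurs $e(\qq|3)$ times in a composition series of this $\OO_K$-module.

\begin{proof}[Proof of Theorem~\ref{pomey}]
Suppose that $\pp_3\nmid xyz$. Modulo $\pp_3$ each of $x,y,z$ is $\pm1$, and \eqref{fermat} forces the three signs to agree. So $x^2\equiv yz\equiv1$ and
\[
P\equiv\Phi(1,1)=p\equiv-1\pmod{\pp_3}.
\]
Apply \eqref{local} to $P$, which is coprime to $3$ by Lemma~\ref{lem:norm}. The factor at $\pp_3$ is $-1$, because $e(\pp_3|3)$ is odd. By Lemma~\ref{lem:parity}, every other factor is an even power of $\pm1$. Hence $\norm(P)\equiv-1\pmod3$, which contradicts Lemma~\ref{lem:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C_K$ larger than $3^n$ and than the bound in Theorem~\ref{modular}. A non-trivial primitive solution with $p>C_K$ and $p\equiv2\pmod3$ would have $\pp_3\mid xyz$ by Theorem~\ref{pomey}, and $\pp_3\nmid xyz$ by Theorem~\ref{modular}.
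\end{proof}

\section{Examples of fields $K$}\label{sec:ex}

\subsection{Extensions of odd degree}

To allow larger residue fields above $3$, we multiply together the three Pomey quotients of a solution. Non-primitive solutions are handled by the rescaling of \cite[Lemma 3.2]{FS}.

\begin{proof}[Proof of Theorem~\ref{odd}]
Fix a prime ideal not dividing $6$ in each ideal class of $K$. After multiplying a non-trivial solution by an element of $K^\times$, we may assume that $x,y,z$ generate one of these finitely many primes, say $\mm$. Take $p$ large; in particular $p>3^n$ and $\mm\nmid p$. We first check that Theorem~\ref{modular} and Lemma~\ref{lem:norm} remain true for such a solution.

In Section~\ref{sec:div} nothing changes at the primes other than $\mm$, and these include all primes dividing $6p$. At $\mm$ the conductor exponent of $E$ is at most $2$. So the level of $\ff$ divides $2^8\mm^2$, there are still finitely many forms, and $xyz$ is coprime to $3$ for large $p$.

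The proof of Lemma~\ref{lem:norm} also applies unchanged to the primes other than $\mm$. At $\mm$, choose a uniformizer $\pi\in K$ and apply it to $(x/\pi,y/\pi,z/\pi)$, which is primitive in the local ring and has Pomey quotient $P/\pi^{2p-2}$. We find that $v_\mm(P)=2p-2$ or $\norm(\mm)\equiv1\pmod3$. In both cases $\norm(\mm)^{v_\mm(P)}\equiv1\pmod3$, so again $\norm(P)\equiv1\pmod3$.

By symmetry, the element
\[
Q=\Phi(x^2,yz)\,\Phi(y^2,zx)\,\Phi(z^2,xy)
\]
satisfies $\norm(Q)\equiv1\pmod3$. Let $\qq\mid3$ have odd ramification index. Since $p\equiv-1\pmod{M_K}$, in $\FF_\qq$ we have $p=-1$, and $u^p=u^{-1}$ for $u\neq0$. It follows that
\[
\Phi(u,v)=-\frac1{uv}\qquad\text{for all }u,v\in\FF_\qq^\times,
\]
because the left side is $(u^{-1}-v^{-1})/(u-v)$ if $u\neq v$, and $pu^{p-1}$ if $u=v$. Therefore $Q\equiv-(xyz)^{-4}\pmod\qq$, and the norm of this residue to $\FF_3$ is $(-1)^{f(\qq|3)}$, where $f(\qq|3)=[\FF_\qq:\FF_3]$. So for $\gamma=Q$ the factor at $\qq$ in \eqref{local} is $(-1)^{e(\qq|3)f(\qq|3)}$. This also holds when $e(\qq|3)$ is even, as $Q$ is coprime to $3$. Hence $\norm(Q)\equiv(-1)^n=-1\pmod3$, a contradiction.
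\end{proof}

\begin{remark}
Under Assumption~\ref{assumption}, Lemma~\ref{lem:parity} shows that $n$ is odd and $M_K=6$. So Theorem~\ref{main} remains true with the word ``primitive'' deleted.
\end{remark}

\subsection{Cubic extensions}

Theorem~\ref{odd} applies to every totally real cubic field. We have $M_K=6$ if all primes above $3$ have residue degree $1$, $M_K=24$ if one of them has residue degree $2$, and $M_K=78$ if $3$ is inert. The exponents covered have density $1/2$, $1/8$ and $1/24$ respectively.

\subsection{Cyclotomic extensions}

The layers $K=\QQ(\zeta_{3^r})^+$ of the $\ZZ_3$-extension of $\QQ$ have odd degree $3^{r-1}$, and $3$ is totally ramified in them. So $M_K=6$, and \eqref{fermat} has only trivial solutions for all large $p\equiv2\pmod3$. This recovers \cite[Theorem 1.5]{DG}, without the restriction to primitive solutions and without any information on the class number of $\QQ(\zeta_{3^r})$.

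\end{document}
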